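\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\he}{\mathbb H^n}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf 1}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Ginzburg--Landau functionals in contact manifolds]{$\Gamma$-convergence of Ginzburg--Landau functionals in contact manifolds}
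\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact contact manifold of dimension at least five, with a sub-Riemannian metric compatible with the contact form. We consider the Ginzburg--Landau functionals on $M$ in which only horizontal derivatives are penalized. We prove that, at the logarithmic scale, they $\Gamma$-converge to $\pi$ times the intrinsic area of integer rectifiable Rumin cycles of codimension two. In particular, the vortices of minimizers converge to cycles of least intrinsic area.

The upper bound rests on an approximation theorem: the limit cycles, which may be fractal in the Euclidean sense, are limits of Federer--Fleming integral cycles with convergence of the intrinsic area.

The Euclidean theorem is due to Jerrard and Soner and to Alberti, Baldo and Orlandi. In sub-Riemannian geometry, results of this type were known in codimension one.
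\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and statement of the results}

The area of a singular set can often be recovered as a limit of energies of smooth functions. For scalar functions the singular set is an interface, and the basic result is the Modica--Mortola theorem \cite{MM}. For complex valued functions it is a vortex set of codimension two, and the basic result is due to Jerrard and Soner \cite{JS1} and to Alberti, Baldo and Orlandi \cite{ABO2}. The first theory has been carried over to sub-Riemannian geometry in \cite{MS} and \cite{CFG}. The purpose of this paper is to carry over the second one, in contact manifolds.

We begin with the setting. Let $M$ be a compact connected manifold of dimension $2n+1$, $n\ge2$, with a contact form $\theta$. Put $H=\ker\theta$ and $\omega=-d\theta|_H$, and let $dv$ be the measure defined by $\theta\wedge(d\theta)^n/n!$. We fix a smooth metric $g$ on $H$ which is \emph{compatible} with $\theta$: every fiber has a basis that is both orthonormal and symplectic. The boundaries of Stein domains studied in \cite{CFG} are examples, and the local model is the Heisenberg group $\he$.

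Let $L\to M$ be a Hermitian line bundle with a smooth unitary connection $D$, and let $D_H$ be the restriction of $D$ to $H$. We denote by $W^{1,p}_H$ the space of sections $u\in L^p$ with $D_Hu\in L^p$. For $u\in W^{1,2}_H$ and $0<\eps<1$ we set
\begin{equation}\label{F}
F_\eps(u):=\frac1{|\log\eps|}\int_M\Big(\frac12|D_Hu|^2+\frac{(1-|u|^2)^2}{4\eps^2}\Big)\,dv .
\end{equation}

Vortices are located by a Jacobian. Since $F_\eps$ does not control the derivative of $u$ in the Reeb direction, this Jacobian lives in Rumin's complex \cite{Rum}. Put
$$
E^2:=\textstyle\bigwedge^2H^*/\R\omega ,
$$
and write $[\alpha]$ for the class in $E^2$ of the restriction to $H$ of a $2$-form $\alpha$. If $j$ is a $1$-form, then $d_cj:=[dj]$ depends only on $j|_H$. In a local unitary frame, where $D=d-iA$, we define
\begin{equation}\label{J}
Ju:=\tfrac12\,d_c\big(j_D(u)+A\big),\qquad j_D(u):=\langle iu,D_Hu\rangle .
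\end{equation}
This does not depend on the frame. When $L$ is trivial and $D=d$, we have $Ju=[du_1\wedge du_2]$.

Distributions with values in $E^2$ are the Rumin currents of codimension two of \cite{FSSC2}. Their convergence is understood in the norm dual to $C^1$. If such a current $T$ is a measure, we write $|T|$ for its total variation with respect to the norm of Section \ref{sec-norm}, and $\Area(T):=|T|(M)$. For an integer rectifiable current this is the intrinsic area counted with multiplicity; in $\he$, it is a constant times the spherical Hausdorff measure of dimension $2n$, counted with multiplicity. The domain of the limit functional is
$$
\mc C(L):=\big\{T=\tfrac1\pi Jw\ :\ w\in W^{1,1}_H,\ |w|=1\text{ a.e.},\ \Area(T)<\infty\big\}.
$$

Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$. Then:
\begin{itemize}
\item[i)] Compactness: if $F_\eps(u_\eps)$ is bounded as $\eps\to0$, then a subsequence of $\frac1\pi Ju_\eps$ converges to an element of $\mc C(L)$. Every element of $\mc C(L)$ is an integer rectifiable Rumin cycle.
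\item[ii)] Lower bound inequality: if $\frac1\pi Ju_\eps\to T\in\mc C(L)$, then
$$\liminf_{\eps\to0}F_\eps(u_\eps)\ge\pi\Area(T).$$
\item[iii)] Upper bound inequality: for every $T\in\mc C(L)$ there are $u_\eps\in W^{1,2}_H$ such that $\frac1\pi Ju_\eps\to T$ and
$$\lim_{\eps\to0}F_\eps(u_\eps)=\pi\Area(T).$$
\end{itemize}
\end{theorem}

Part iii) depends on a second theorem, which also describes $\mc C(L)$ in homological terms. We call \emph{classical} the (locally) integral currents of Federer and Fleming. Let $\mc Z(L)$ be the set of classical cycles that are homologous over $\Z$ to the zero set of a generic section of $L$. Every integral homology class of codimension two is of this form for some $L$.

\begin{theorem}\label{approx}
A current $T$ belongs to $\mc C(L)$ if and only if there are $Z_k\in\mc Z(L)$ such that $[Z_k]\to T$ and $\Area([Z_k])$ is bounded. In this case the $Z_k$ can be chosen so that $\Area([Z_k])\to\Area(T)$.
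\end{theorem}

\begin{corollary}\label{cor}
Let $u_\eps$ minimize $F_\eps$. Then a subsequence of $\frac1\pi Ju_\eps$ converges to a minimizer $T$ of the area in $\mc C(L)$, and
$$
\lim_{\eps\to0}\frac{F_\eps(u_\eps)}{\pi}=\Area(T)=\inf_{Z\in\mc Z(L)}\Area([Z]).
$$
\end{corollary}

The model for Theorem \ref{main} is the Euclidean result of \cite{JS1,ABO2}, extended to line bundles over closed Riemannian manifolds by Canevari, Dipasquale and Orlandi \cite{CDO}. On the sub-Riemannian side, Monti and Serra Cassano \cite{MS} treated interior phase transitions. Cinti, Franchi and Gonz\'alez \cite{CFG}, following \cite{ABS}, treated phase transitions on a contact boundary. In both cases the limit is a perimeter. We know of no earlier result of this kind in higher codimension, even in $\he$.

Rumin currents were introduced by Franchi, Serapioni and Serra Cassano \cite{FSSC2}. We refer to \cite{Vit} for a constancy theorem, to \cite{JP} for the compactness of normal currents, and to \cite{DJNV} for Stokes' theorem and the smooth approximation of a single intrinsic submanifold. Franchi and Pansu \cite{FP} point out that integral currents of low codimension could be defined as limits of currents of integration with bounded mass. For cycles of codimension two, Theorem \ref{approx} shows that no area is lost in such a limit if the sequence is well chosen.

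Our strategy is the one of \cite{CFG}. We pass to $\he$ through Darboux charts that are isometric at one point, we slice along the cosets of a horizontal subgroup, and we apply a sharp Euclidean estimate on each slice. In codimension two this plan meets three difficulties, which we describe together with the organization of the paper.

First, horizontal subgroups of dimension two are isotropic planes, while the normal plane to a vortex set is in general not isotropic. A single family of slices then gives a wrong constant: it loses a factor $2$ when the normal plane is a complex line. We use two orthogonal families at once, and Lemma \ref{norm} shows that this recovers the area exactly. After the preliminaries of Sections \ref{sec2} and \ref{sec3}, compactness and the lower bound are proved in Section \ref{sec4}.

Second, the Euclidean upper bound relies on polyhedral approximation, which begins by flattening $C^1$ pieces with a diffeomorphism. This is impossible here, because intrinsic $C^1$ submanifolds can be fractal. In Section \ref{sec5} we construct a rough approximation from the winding numbers along a random grid of horizontal paths. We then glue it to mollified pieces of submanifolds. The grid is a variant of the deformation method, in the spirit of \cite{Whi2,You}, and the gluing uses the rounding idea of Hardt and Pitts \cite{HP}. Section \ref{sec6} deduces the upper bound by Riemannian approximation.

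Third, we need the rectifiability of the Jacobians of circle valued maps, which in $\R^N$ is proved in \cite{JS2,ABO1}. Having no reference for it in $\he$, we give a proof in the Appendix, along the lines of White's blow-up argument \cite{Whi1}.

We do not treat non compatible metrics. For $n=1$ we have $E^2=0$, and the problem is of a different nature.

\section{Geometric setting}\label{sec2}

\subsection{Reduction to the Heisenberg group}
We identify $\he$ with $\R^{2n+1}$ by exponential coordinates $(x,y,t)$, so that
$$
X_i=\partial_{x_i}-\tfrac12y_i\partial_t,\qquad Y_i=\partial_{y_i}+\tfrac12x_i\partial_t,\qquad \omega=\sum_i dx_i\wedge dy_i .
$$
The \emph{flat metric} makes the $X_i,Y_i$ orthonormal. The dilations are denoted by $\delta_r$, and $Q=2n+2$. The balls $B(p,r)$ refer to a homogeneous distance whose unit ball is a Euclidean ball. They are convex and have the Besicovitch covering property \cite{LR}, so the differentiation theorem holds for all Radon measures.

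Every point of $M$ lies in a Darboux chart with values in $\he$ which preserves $\theta$, hence $dv$, and is an isometry on $H$ at that point \cite[Theorem 5.3]{CFG}. We always take charts over which $L$ has a unitary frame. In such a frame we write $j(u)=u_1d_Hu_2-u_2d_Hu_1$, where $d_Hu=du|_H$. Then
\begin{equation}\label{Jloc}
Ju=\tfrac12d_c\big(j(u)+(1-|u|^2)A\big).
\end{equation}

We use freely the Poincar\'e, Rellich and Meyers--Serrin theorems for $W^{1,p}_H$ (see \cite{GN}). In $\he$ we mollify by averaging left translates, an operation that commutes with left invariant vector fields.

\subsection{Forms and currents}
In $\he$, a \emph{horizontal form} is a combination of products of the $dx_i,dy_i$, with distributions as coefficients. For such a form we write $d\alpha=d_H\alpha+\theta\wedge\partial_t\alpha$. From $d^2=0$ we get
\begin{equation}\label{dH2}
d_H^2\alpha=\omega\wedge\partial_t\alpha .
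\end{equation}
Let $\alpha$ be a horizontal $2$-form with $[\alpha]=d_cj$, that is, $\alpha=d_Hj+f\omega$. Then $\beta=\partial_tj+d_Hf$ satisfies
\begin{equation}\label{closed}
d_H\alpha=\omega\wedge\beta,\qquad \partial_t\alpha=d_H\beta .
\end{equation}
These equations say that $\alpha+\theta\wedge\beta$ is closed, i.e.\ that $[\alpha]$ is a Rumin cycle. The first one determines $\beta$, because $\omega\wedge\cdot$ is injective on $1$-forms for $n\ge2$.

We regard a classical current of codimension $p$ as a $p$-form with measure coefficients, so that its boundary is $\pm d$. If $R$ has codimension one, $R_H$ denotes its restriction to $H$.

\subsection{The norm on $E^2$}\label{sec-norm}
Let $V$ be an oriented isotropic plane in a fiber of $H$, with orthonormal basis $v_1,v_2$. For $\xi\in E^2$ the number $\xi(V):=\xi(v_1,v_2)$ is well defined. If it vanishes for all $V$, then $\xi=0$. As the oriented isotropic planes form a connected analytic manifold, it is enough that it vanishes for an open set of planes $V$. We define the norm
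$$
\|\xi\|:=\max\big\{|\xi(V_1)|+|\xi(V_2)|\ :\ V_1,V_2\text{ isotropic planes},\ V_1\perp V_2\big\}.
$$

\begin{lemma}\label{norm}
If $\nu$ is a simple horizontal $2$-covector, then $\|[\nu]\|=|\nu|$.
\end{lemma}

\begin{proof}
Let $\nu$ be dual to the orthonormal pair $e_1,e_2$, and let $\Pi$ be the orthogonal projection on their span. We have $|\nu(V)|\le\frac12(|\Pi v_1|^2+|\Pi v_2|^2)$. Summing over two orthogonal planes, we get $\|[\nu]\|\le\frac12\operatorname{tr}\Pi=1$.

Let $I$ be the orthogonal complex structure with $\omega(a,b)=g(Ia,b)$. Since $n\ge2$, we can write $e_2=\cos\gamma\,Ie_1+\sin\gamma\,f$, with $f$ a unit vector orthogonal to $e_1$ and $Ie_1$. Put $a_1=If$ and $a_2=-\sin\gamma\,Ie_1+\cos\gamma\,f$. Then $e_1,e_2,a_1,a_2$ are orthonormal. Let $V_s$ be the plane with basis $\cos s\,e_i+\sin s\,a_i$, $i=1,2$. A direct computation gives
$$
\omega(V_s)=\cos(\gamma+2s),\qquad \nu(V_s)=\cos^2s .
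$$
For $s=\pi/4-\gamma/2$ the planes $V_s$ and $V_{s+\pi/2}$ are isotropic and orthogonal, and $\nu(V_s)+\nu(V_{s+\pi/2})=1$.
\end{proof}

\section{Slices and gauges in Heisenberg groups}\label{sec3}

In this section $\Omega\subset\he$ is open and the metric is the flat one.

\subsection{Slicing theorems}
An isotropic plane $V$ is an abelian subgroup of $\he$. Let $\mathbb W=\exp(V^\perp\oplus\R\partial_t)$. The map $(z,v)\mapsto zv$ identifies $\mathbb W\times V$ with $\he$ and preserves Lebesgue measure. In these coordinates the left invariant fields $v_1,v_2$ are the partial derivatives along $V$. By invariance and homogeneity, the projection of $B(p,r)$ on $\mathbb W$ has measure $cr^{2n}$.

If $u\in W^{1,p}_H(\Omega)$, then $u$ is in $W^{1,p}$ on almost every coset $zV\cap\Omega$. For a horizontal $1$-form $j$ we have $(d_cj)(V)=v_1(j(v_2))-v_2(j(v_1))$. The next lemma is the analogue for planes of the slicing along lines used in \cite{Mon,CFG}.

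\begin{lemma}\label{slices}
Let $j\in L^1_{\rm loc}(\Omega)$ be a horizontal $1$-form such that $T=\frac1{2\pi}d_cj$ is a Radon measure. Then $\tau_z:=\frac1{2\pi}\curl(j|_{zV})$ is a Radon measure for a.e.\ $z$, and
$$
T(V)=\int_{\mathbb W}\tau_z\,dz,\qquad |T(V)|=\int_{\mathbb W}|\tau_z|\,dz .
$$
If $j=j(u)$ with $u\in W^{1,1}_H(\Omega;\Sone)$, then almost every $\tau_z$ is a locally finite sum of Dirac masses with integer coefficients.
\end{lemma}

\begin{proof}
Mollify $j$. Along a subsequence, the mollifications converge in $L^1_{\rm loc}$ on almost every coset. By Fatou's lemma, $\int|\tau_z|(U)\,dz\le|T(V)|(\overline U)$ for all open $U\Subset\Omega$. The first identity holds on test functions by Fubini's theorem, and the second one follows. The last assertion is the known structure of the Jacobian of a map in $W^{1,1}(\R^2;\Sone)$ when this Jacobian is a measure \cite{JS2,ABO1}.
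\end{proof}

\subsection{Rectifiable currents}
Following \cite{FSSC2}, a set $S$ is a \emph{$C^1_H$ submanifold of codimension two} if it is locally the zero set of a map $f=(f_1,f_2)$ such that $f$ and $d_Hf$ are continuous and $d_Hf_1\wedge d_Hf_2\ne0$. Let $\nu_S$ be the normalization of this covector; up to sign, it depends only on $S$. With $\rho_\eta$ an approximate identity in $\R^2$, put
$$
\sigma_S:=\lim_{\eta\to0}\rho_\eta(f)\,|d_Hf_1\wedge d_Hf_2|\,dv,\qquad \cur S:=[\nu_S]\,\sigma_S .
$$
To see that the limit exists, choose $V$ with $\nu_S(V)\neq0$ at a given point. In a small ball around that point, $f$ is a bi-Lipschitz $C^1$ map on each coset $zV$, uniformly in $z$. Changing variables on each coset, we find, for continuous $\zeta$ supported in that ball,
\begin{equation}\label{area}
\int\zeta\,d\sigma_S=\int_{\mathbb W}\ \sum_{p\in S\cap zV}\frac{\zeta(p)}{|\nu_S(p)(V)|}\,dz .
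\end{equation}
The sum has at most one term.

The measure $\sigma_S$ is a constant multiple of the spherical Hausdorff measure $\mc S^{2n}\res S$ of any rotationally invariant distance \cite{FSSC2,Vit}. The definitions make sense in $(M,g)$, and $\cur S$ does not depend on the metric. For smooth $S$ it is the class of the classical current of integration.

\begin{definition}\label{rect}
A Radon measure $T$ with values in $E^2$ is \emph{integer rectifiable} if $T=\sum_im_i\cur{S_i}\res K_i$, where $m_i\in\Z$, the $S_i$ are $C^1_H$ submanifolds, and the $K_i\subset S_i$ are disjoint compact sets.
\end{definition}

By Lemma \ref{norm}, we then have $|T|=\sum_i|m_i|\,\sigma_{S_i}\res K_i$. The proof of the next result is postponed to the Appendix.

\begin{theorem}\label{rectthm}
If $u\in W^{1,1}_H(\Omega;\Sone)$ and $T=\frac1{2\pi}d_cj(u)$ is a Radon measure, then $T$ is integer rectifiable.
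\end{theorem}

\subsection{Choice of a gauge}
We recall the local homotopy formula for Rumin's complex, in degree two.

\begin{proposition}[\cite{BFP1,BFP2}; see also \cite{JP}]\label{homotopy}
There are matrix valued kernels $k\in L^1$ and $s\in C^\infty$, supported in $B(0,1)$, with the following property. Let $K_r$ and $S_r$ be the left invariant convolution operators with kernels $r^{1-Q}k\circ\delta_{1/r}$ and $r^{-Q}s\circ\delta_{1/r}$. If $T=d_cj$ in $\Omega$, then
$$
T=d_cK_rT+S_rT
$$
at distance larger than $r$ from $\partial\Omega$.
\end{proposition}

Here $k$ is obtained by truncating the homogeneous kernel of the global homotopy, and the case of general $r$ follows from $r=1$ by dilation.

\begin{lemma}\label{gauge}
Let $j\in L^1(B(p,2r))$ be a horizontal $1$-form such that $d_cj$ is a finite measure. Then $j=d_H\varphi+\tilde\jmath$ in $B(p,r)$, with $\varphi\in W^{1,1}_H$ and
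$$
\|\tilde\jmath\|_{L^1(B(p,r))}\le Cr\,|d_cj|(B(p,2r)).
$$
If the ball is fixed and the right hand side stays bounded, then $\tilde\jmath$ stays in a compact subset of $L^1$.
\end{lemma}

\begin{proof}
We may assume $p=0$ and $r=1$. Put $T=d_cj$. In $B(0,3/2)$ the form $S_{1/4}T=d_c(j-K_{1/4}T)$ is smooth, and all its derivatives are controlled by the mass of $T$. By \eqref{closed}, it is the class of a closed $2$-form with the same bounds. The Euclidean Poincar\'e lemma gives a primitive $j_1$ of this form, controlled in $C^1$. Set $\tilde\jmath=K_{1/4}T+j_1|_H$. Convolution with an integrable kernel is locally compact from measures to $L^1$, so $\tilde\jmath$ has the stated properties.

The form $j'=j-\tilde\jmath$ satisfies $d_Hj'=f\omega$ for some distribution $f$. Hence $d(j'+f\theta)=\theta\wedge\gamma$, with $\gamma$ a horizontal $1$-form. Differentiating again we get $\omega\wedge\gamma=0$, so $\gamma=0$. Therefore $j'=d_H\varphi$ for a distribution $\varphi$. By mollification and the Poincar\'e inequality, $\varphi$ is locally integrable.
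\end{proof}

\section{Compactness and liminf inequality}\label{sec4}

\subsection{The estimate on the slices}
We shall use the following form of the Jacobian estimate in the plane.

\begin{theorem}[\cite{JS1}, Theorem 2.1]\label{JS}
Let $\lambda\in(1,2]$, and let $U$ be an open subset of a fixed disc of $\R^2$. There are $\alpha,C>0$, depending only on $\lambda$ and on the disc, such that for all $u\in W^{1,2}(U;\C)$, $\zeta\in C^1_c(U)$ and small $\eps$,
$$
\Big|\int\zeta\det\nabla u\Big|\le\lambda\, e\,\|\zeta\|_\infty+C\eps^\alpha(1+e)\|\zeta\|_{C^1},
$$
where $e=|\log\eps|^{-1}\int_U\big(\frac12|\nabla u|^2+\frac1{4\eps^2}(1-|u|^2)^2\big)$.
\end{theorem}

Let $F_\eps(u_\eps)$ be bounded, and let $U$ be relatively compact in a Darboux chart. Put
$$
J_\eps:=\tfrac12d_cj(u_\eps)=[d_Hu_{\eps,1}\wedge d_Hu_{\eps,2}].
$$
Then $\|J_\eps\|_{L^1(U)}\le C|\log\eps|$. Since $|u_\eps|^2\to1$ in $L^2$, \eqref{Jloc} shows that $J_\eps-Ju_\eps\to0$. For an isotropic plane $V$ we set
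$$
e_\eps^V:=\frac1{|\log\eps|}\Big(\frac{|v_1u_\eps|^2+|v_2u_\eps|^2}2+\frac{(1-|u_\eps|^2)^2}{8\eps^2}\Big).
$$
This density carries only half of the potential. We apply Theorem \ref{JS} on each coset $zV$, with $\sqrt2\eps$ in place of $\eps$, and we integrate in $z$. For every $\lambda>1$ we obtain $\alpha,C>0$ such that, for small $\eps$ and all $\zeta\in C^1_c(U)$,
\begin{equation}\label{sliced}
\Big|\int\zeta\,J_\eps(V)\,dv\Big|\le\lambda\|\zeta\|_\infty\int_Ue^V_\eps\,dv+C\eps^\alpha\|\zeta\|_{C^1}.
\end{equation}
In particular, every limit of $J_\eps$ is a measure.

\subsection{Proof of Theorem \ref{main}, i)}
We pass to subsequences without relabeling.

\smallskip
\emph{Step 1: local gauges.} Take $\lambda=2$ in \eqref{sliced} and $r=\eps^{\alpha/2}$ in Proposition \ref{homotopy}. Locally in the chart,
$$
\|K_rJ_\eps\|_{L^1}\le Cr|\log\eps|\to0 .
$$
The adjoint of $S_r$ satisfies $\|S_r^*\zeta\|_\infty+r^2\|S_r^*\zeta\|_{C^1}\le C\|\zeta\|_\infty$. Using \eqref{sliced} for finitely many planes $V$, we see that $S_rJ_\eps$ is locally bounded in $L^1$. Now
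$$
d_c\big(j(u_\eps)-2K_rJ_\eps\big)=2S_rJ_\eps ,
$$
so Lemma \ref{gauge} applies. Recall also that $j_D(u_\eps)=j(u_\eps)-|u_\eps|^2A$.

We thus obtain a finite open cover $\{U_a\}$ of $M$ and real functions $\varphi^a_\eps\in W^{1,1}_H(U_a)$ such that $j_D(u_\eps)-d_H\varphi_\eps^a$ converges in $L^1(U_a)$. After refining the cover, we may assume that the sets $U_a\cap U_b$ are connected.

\smallskip
\emph{Step 2: a global gauge.} The forms $d_H(\varphi^a_\eps-\varphi^b_\eps)$ converge in $L^1(U_a\cap U_b)$. By the Poincar\'e inequality, there are integers $n_\eps^{ab}=-n_\eps^{ba}$ such that
$$
\psi^{ab}_\eps:=\varphi^a_\eps-\varphi^b_\eps-2\pi n^{ab}_\eps
$$
converges in $W^{1,1}_{H,\rm loc}(U_a\cap U_b)$. On each nonempty triple intersection, the integer $n^{ab}_\eps+n^{bc}_\eps+n^{ca}_\eps$ converges, so it is eventually constant. Subtracting from $n_\eps$ one fixed term of the sequence, we may assume that this integer is zero.

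Let $\{\chi_b\}$ be a partition of unity subordinate to the cover, and put $\kappa^a_\eps=\sum_b\chi_b\psi^{ab}_\eps$. Then $\kappa^a_\eps-\kappa^b_\eps=\psi^{ab}_\eps$. Hence $h_\eps:=\exp i(\varphi^a_\eps-\kappa^a_\eps)$ is a well defined map $M\to\Sone$, with $d_cj(h_\eps)=0$. Since the $\kappa^a_\eps$ converge, there is a form $j_\infty$ such that
\begin{equation}\label{jinf}
j_D(u_\eps)-j(h_\eps)\to j_\infty\quad\text{in }L^1(M).
\end{equation}

\smallskip
\emph{Step 3: the limit section.} Put $\tilde u_\eps=u_\eps/\max\{|u_\eps|,\frac12\}$. We have the pointwise bound
$$
|j_D(\tilde u_\eps)-j_D(u_\eps)|+|D_H\tilde u_\eps-i\tilde u_\eps j_D(\tilde u_\eps)|\le C\,\big|1-|u_\eps|^2\big|\,|D_Hu_\eps| .
$$
Indeed, the second term vanishes where $|u_\eps|>\frac12$. The right hand side has integral at most $C\eps|\log\eps|$. Therefore $w_\eps:=\overline{h_\eps}\,\tilde u_\eps$ satisfies $|w_\eps|\le1$ and
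$$
D_Hw_\eps-iw_\eps j_\infty\to0\quad\text{in }L^1 .
$$
By Rellich's theorem, $w_\eps\to w$ in $L^1$, where $w\in W^{1,1}_H$, $|w|=1$ and $j_D(w)=j_\infty$. By \eqref{J} and \eqref{jinf}, $Ju_\eps\to Jw$. By \eqref{sliced}, $Jw$ is a measure, so $\frac1\pi Jw\in\mc C(L)$.

Finally, every element of $\mc C(L)$ is integer rectifiable, by \eqref{Jloc} and Theorem \ref{rectthm}. \qed

\subsection{Proof of Theorem \ref{main}, ii)}
We may assume that the liminf is a finite limit, and that the energy densities in \eqref{F} converge weakly to a measure $\mu$. Fix $p\in M$ and $\eta>0$, and take a Darboux chart which is an isometry at $p$. Let $V_1,V_2$ be isotropic planes, orthogonal for the flat metric. Near $p$, the sum $e^{V_1}_\eps+e^{V_2}_\eps$ is at most $1+\eta$ times the energy density, plus $C|u_\eps|^2/|\log\eps|$. By \eqref{sliced}, for all small open sets $U$ near $p$,
$$
\pi\big(|T(V_1)|+|T(V_2)|\big)(U)\le(1+\eta)\,\mu(\overline U).
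$$
Hence $\pi(|T(V_1)|+|T(V_2)|)\le(1+\eta)\mu$ as measures near $p$.

We compare the densities of these measures with respect to $\mu$, and we take the supremum over a countable dense set of pairs $(V_1,V_2)$. This gives $\pi|T|\le(1+\eta)\mu$ near $p$, where $|T|$ is computed with the flat metric. The norms on $E^2$ given by $g$ and by the flat metric are continuous and agree at $p$. So, for the metric $g$, we have $\pi|T|\le(1+\eta)^2\mu$ in a neighborhood of $p$. Since $p$ and $\eta$ are arbitrary, $\pi\Area(T)\le\mu(M)$. \qed

\section{Approximation by classical cycles}\label{sec5}

We approximate a hypersurface bounded by the cycle, rather than the cycle itself. For a horizontal $1$-form $R$ and an open set $W$, put
$$
\mathbf F_W(R):=\inf\big\{\|\psi\|_{L^1(W)}+|e|(W)\ :\ R=d_H\psi+e\text{ in }W\big\}.
$$
We say that classical currents $R_k$ of codimension one converge \emph{flatly} to $R$ in $U$ if $\mathbf F_W((R_k)_H-R)\to0$ for all $W\Subset U$. Multiplication by a smooth function is continuous for $\mathbf F_W$.

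If $u\in W^{1,1}_H(U;\Sone)$ and $u=e^{i\varphi}$, with $\varphi$ a bounded Borel function, we set
$$
R(u,\varphi):=\frac{j(u)-d_H\varphi}{2\pi},\qquad\text{so that}\qquad d_cR(u,\varphi)=\frac1\pi Ju .
$$
Clearly $R(uu',\varphi+\varphi')=R(u,\varphi)+R(u',\varphi')$.

Suppose that $f$ is a smooth complex function, transversal to $0$ and to the positive real axis, and take $\arg f\in[0,2\pi)$. Then $R(f/|f|,\arg f)=(R_f)_H$, where $R_f$ is the classical current of integration on $f^{-1}([0,\infty))$. Moreover $dR_f$ is the current of integration on $f^{-1}(0)$.

\subsection{A rough approximation}

\begin{lemma}\label{grid}
Let $W\Subset\Omega\subset\he$ be open sets, and let $u=e^{i\varphi}\in W^{1,1}_H(\Omega;\Sone)$ be as above, with $T=\frac1\pi Ju$ a Radon measure. For every nonnegative $\zeta\in C_c(W)$ there are classical currents $R_k$, converging flatly to $R(u,\varphi)$ in $W$, such that
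$$
\limsup_{k\to\infty}\int\zeta\,d|[dR_k]|\le C(n)\int\zeta\,d|T| .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: the grid.} Let $\Gamma$ be a cocompact lattice in $\he$. Lift to $\he$ a smooth triangulation of $\Gamma\backslash\he$. Each simplex $\sigma$ has a dual cell $\sigma^*$, which is a piecewise smooth chain. For a cochain $c$, put $\Lambda c=\sum_\sigma c(\sigma)\sigma^*$. With suitable orientations, $d\Lambda c=\Lambda\mathbf dc$, where $\mathbf d$ is the coboundary. To each edge $e$, with endpoints $e^-$ and $e^+$, we attach in a $\Gamma$-equivariant way a path $\gamma_e$ from $e^-$ to $e^+$, made of finitely many segments tangent to the fields $X_i,Y_i$.

We move this structure by $p\mapsto q\,\delta_r(p)$ and keep the same notation. Here $q$ is uniformly distributed in $\delta_rF$, where $F$ is a bounded fundamental domain for the right action of $\Gamma$. Denote the mean in $q$ by $\mathbb E$. There are finitely many orbits of simplices, and for each orbit $O$ of vertices,
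\begin{equation}\label{mean}
\mathbb E\sum_{a\in O}\Phi(a)=\frac{r^{-Q}}{|F|}\int\Phi\,dv\qquad\text{for all }\Phi\ge0.
\end{equation}
The cell dual to an edge has horizontal mass at most $Cr^{Q-1}$, and the cell dual to a triangle has area at most $Cr^{Q-2}$. Below we consider only simplices near $\overline W$, with $r$ small.

Write $j=j(u)$ and $\vartheta(e)=\int_{\gamma_e}j$. For almost every $q$ we have $u(e^+)=u(e^-)e^{i\vartheta(e)}$ for all edges $e$. Regarding $\varphi$ as a $0$-cochain, we see that $(\vartheta-\mathbf d\varphi)/2\pi$ has integer values. Thus
$$
R_{r,q}:=\frac{\Lambda\vartheta-d\Lambda\varphi}{2\pi}
$$
is a classical current, and $dR_{r,q}=\Lambda\mathbf d\vartheta/2\pi$.

\smallskip
\emph{Step 2: flat convergence.} By \eqref{mean} and the continuity of right translations in $L^1$, we have $\mathbb E\|\Lambda\varphi-\varphi\|_{L^1(W)}\to0$ as $r\to0$. We claim that also $\mathbb E\,\mathbf F_W((\Lambda\vartheta)_H-j)\to0$.

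By \eqref{mean} and the right invariance of $dv$, the mean of $|(\Lambda\vartheta)_H|(W)$ is at most $C$ times the $L^1$ norm of $j$ near $\overline W$. Since $\vartheta$ is linear in $j$, it suffices to prove the claim for smooth $j$. Let $\bar p\in\R^{2n}$ denote the horizontal coordinates of $p$, and view $j(a)$ as a linear form on $\R^{2n}$. Define
$$
\psi(p)=j(a)(\bar a-\bar p)\qquad\text{for $p$ in the cell $a^*$ dual to the vertex $a$.}
$$
Then $\psi=O(r)$. Inside the cells $d_H\psi=-j+O(r)$, and the jump of $\psi$ across $e^*$ is $\vartheta(e)+O(r^2)$. There are $O(r^{-Q})$ edges. Hence $(\Lambda\vartheta)_H-j-d_H\psi$ has mass $O(r)$ in $W$, and the claim follows.

\smallskip
\emph{Step 3: the area.} For a triangle $\sigma$, the number $\mathbf d\vartheta(\sigma)$ is the integral of $j$ along a closed horizontal path $p\,\delta_r\gamma$. Here $p$ is a vertex of $\sigma$, and $\gamma$ belongs to a fixed finite family of loops. Fix $p_0$, and write $j=d_H\varphi_0+\tilde\jmath$ in $B(p_0,Cr)$ by Lemma \ref{gauge}. The exact part has zero integral on almost every translate of the loop. Therefore
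$$
\int_{B(p_0,r)}\Big|\int_{p\,\delta_r\gamma}j\,\Big|\,dv(p)\le C'r\|\tilde\jmath\|_{L^1(B(p_0,Cr))}\le C''r^2\,|T|(B(p_0,2Cr)).
$$
We sum this over a cover by balls of radius $r$ with bounded overlap, and we use \eqref{mean}. The powers of $r$ cancel, and we get
$$
\mathbb E\int\zeta\,d|[dR_{r,q}]|\le C\int\sup_{B(p,Cr)}\zeta\ d|T|(p).
$$
By Chebyshev's inequality, there is $q=q(r)$ for which this bound and the bounds of Step 2 hold without the mean, up to a fixed factor. Letting $r\to0$ concludes the proof.
\end{proof}

\subsection{Gluing}
Flat convergence provides real potentials $\psi$ with only horizontal regularity. The next lemma replaces them by integer valued functions which are $BV$ in the usual sense.

\begin{lemma}\label{round}
Let $O\Subset O'\subset\he$ be open, and let $R_k$ be classical currents of codimension one that converge flatly to $0$ in $O'$. Then there are $N_k\in BV(O;\Z)$ such that
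$$
\|N_k\|_{L^1(O)}+|(R_k-dN_k)_H|(O)\to0 .
$$
\end{lemma}

\begin{proof}
Write $(R_k)_H=d_H\psi_k+e_k$ near $\overline O$, with $\psi_k\to0$ in $L^1$ and $e_k\to0$ in mass. Let $\mc M_\tau$ be the mollification by left translations of Euclidean size $\tau$. The classical homotopy formula \cite[4.1.9]{Fed} gives
$$
R_k-\mc M_\tau R_k=d\xi_{k,\tau}+e_{k,\tau}\quad\text{near }\overline O.
$$
Here $\xi_{k,\tau}$ and $e_{k,\tau}$ have Euclidean mass at most $C_k\tau$, because $R_k$ and $dR_k$ have locally finite Euclidean mass. In particular $\xi_{k,\tau}\in BV$. Choose $\tau=\tau_k$ with $C_k\tau_k\to0$, and put $\phi_k=\xi_{k,\tau}+\mc M_\tau\psi_k\in BV(O)$. Then $\phi_k\to0$ in $L^1(O)$, and
$$
(R_k-d\phi_k)_H=(e_{k,\tau})_H+\mc M_\tau e_k\to0\quad\text{in mass.}
$$

Dropping the index $k$, put $N_s=\lfloor\phi+s\rfloor$. We claim that
$$
\int_0^1\|N_s\|_{L^1}\,ds=\|\phi\|_{L^1},\qquad\int_0^1|(R-dN_s)_H|\,ds=|(R-d\phi)_H| .
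$$
The first identity is elementary. For the second, let $\Sigma$ be a Euclidean rectifiable set which carries $R$ and contains the jump set of $\phi$. Outside $\Sigma$, the identity is the coarea formula \cite{AFP}. On $\Sigma$, the three currents $R$, $d\phi$, $dN_s$ have the same normal. Their multiplicities are an integer $m$, the jump $\phi^+-\phi^-$, and $\lfloor\phi^++s\rfloor-\lfloor\phi^-+s\rfloor$. The last one takes at most two consecutive integer values, and its mean is $\phi^+-\phi^-$. So its difference with $m$ does not change sign, and the identity holds on $\Sigma$ too. It remains to choose a good value of $s$.
\end{proof}

From now on we fix $T=\frac1\pi Jw\in\mc C(L)$. Let $\mathsf s$ be a smooth section of $L$ transversal to the zero section, and let $Z$ be its zero cycle. The map $u=w\overline{\mathsf s}/|\mathsf s|$ belongs to $W^{1,1}_H(M;\Sone)$. We choose a bounded Borel $\varphi$ with $u=e^{i\varphi}$ and put $R=R(u,\varphi)$. Then
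\begin{equation}\label{TZR}
T=[Z]+d_cR .
\end{equation}
For $U\subset M$ open and $0\le\zeta\in C_c(U)$, define
$$
\mc A(U,\zeta):=\inf\Big\{\limsup_{k\to\infty}\int\zeta\,d|[Z+dR_k]|\ :\ R_k\text{ classical},\ R_k\to R\text{ flatly in }U\Big\}.
$$

\begin{lemma}\label{glue}
Let $U,U',W\subset M$ be open, with $U'$ contained in a Darboux chart. Let $h\in C_c^\infty(U';[0,1])$ be such that $W\cap\{h<1\}\Subset U$. Then, for $0\le\zeta\in C_c(W)$,
$$
\mc A(W,\zeta)\le\mc A(U,(1-h)\zeta)+\mc A(U',h\zeta).
$$
\end{lemma}

\begin{proof}
Let $R_k$ and $R_k'$ be admissible sequences in $U$ and in $U'$. Take an open set $O$ with $W\cap\{0<h<1\}\Subset O\Subset U\cap U'$. By Lemma \ref{round}, in $O$ we can write $R'_k-R_k=dN_k+G_k$, with $N_k\to0$ in $L^1$ and $|(G_k)_H|(O)\to0$. For $s\in(0,1)$ put
$$
R^s_k:=R_k+G_k\res\{h>s\}+d\big(N_k\one_{\{h>s\}}\big)\quad\text{in }W\cap O.
$$
This equals $R_k$ where $h<s$ and $R_k'$ where $h>s$, so it extends to $W$. By the classical slicing theorem, for a.e.\ $s$ it is a classical current, and
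$$
Z+dR_k^s=(Z+dR_k)\res\{h\le s\}+(Z+dR'_k)\res\{h>s\}+Y^s_k .
$$
Here $Y^s_k$ is the slice of $G_k$ by $h$. By the coarea formula,
$$
\int_0^1|[Y^s_k]|(W)\,ds\le C\sup|d_Hh|\ |(G_k)_H|(O)\to0 .
$$
Hence we can choose $s=s_k$ so that
$$
\int\zeta\,d|[Z+dR^s_k]|\le\int(1-h)\zeta\,d|[Z+dR_k]|+\int h\zeta\,d|[Z+dR'_k]|+o(1).
$$

Finally, with $\chi=\one_{\{h>s\}}-h$, we have
$$
R^s_k-(1-h)R_k-hR_k'=\chi\,G_k+d(\chi N_k)+N_k\,dh .
$$
The right hand side tends to $0$ flatly in $W$, uniformly in $s$. Thus $R^{s_k}_k\to R$ flatly in $W$.
\end{proof}

\subsection{Approximation with convergence of the area}

\begin{proposition}\label{sharp}
There are $Z_k\in\mc Z(L)$ such that $[Z_k]\to T$ and $\Area([Z_k])\to\Area(T)$.
\end{proposition}

\begin{proof}
Fix a finite atlas of Darboux charts in which $g$ is equivalent to the flat metric. The constant $C$ below depends only on $n$ and on this atlas. By Sard's theorem, after multiplying each frame by a constant, $\mathsf s$ is transversal to the positive real axis. In each chart we then have $w=e^{i\varphi_w}$ with $\varphi_w=\varphi+\arg\mathsf s$, and
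\begin{equation}\label{local}
R=R(w,\varphi_w)-(R_{\mathsf s})_H,\qquad dR_{\mathsf s}=Z .
\end{equation}

\smallskip
\emph{Step 1: a bound with a large constant.} We apply Lemma \ref{grid} to $w$ and subtract $R_{\mathsf s}$ from the resulting currents. By \eqref{local},
\begin{equation}\label{rough}
\mc A(W,\zeta)\le C\int\zeta\,d|T|
\end{equation}
whenever $W$ is relatively compact in a chart.

Suppose that \eqref{rough} holds for all $W\Subset U$, and let $U'$ be a chart. Given $W\Subset U\cup U'$, choose $U_1\Subset U$ and $U_1'\Subset U'$ covering $\overline W$, and $h\in C_c^\infty(U_1';[0,1])$ equal to $1$ near $\overline W\setminus U_1$. Lemma \ref{glue} gives \eqref{rough} for $W$, with the same constant. By induction, \eqref{rough} holds for $W=M$.

\smallskip
\emph{Step 2: the sharp bound near a submanifold.} Let $S=\{f=0\}$ be a $C^1_H$ submanifold, with $f=f_1+if_2$ defined in a small ball where \eqref{area} applies. Let $U$ be relatively compact in that ball, and let $m\in\Z$. We claim that
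\begin{equation}\label{piece}
\mc A(U,\zeta)\le|m|\int\zeta\,d\sigma_S+C\int\zeta\,d\big|T-m\cur S\big| .
\end{equation}

Let $f_\tau$ be the mollifications of $f$, and $S_\tau=\{f_\tau=0\}$. Then $f_\tau\to f$ and $d_Hf_\tau\to d_Hf$ locally uniformly. On each coset $zV$ the maps $f_\tau$ are uniformly bi-Lipschitz. This has two consequences. First, by \eqref{area} and the inverse function theorem on the cosets, $\sigma_{S_\tau}\to\sigma_S$ and $\cur{S_\tau}\to\cur S$ weakly. Second, the set $\{|f_\tau|<t\}$ has measure at most $C_ft^2$. As $|j(f_\tau/|f_\tau|)|\le C_f/|f_\tau|$, these forms are equi-integrable.

It follows that $f_\tau/|f_\tau|\to f/|f|$ in $W^{1,1}_H$ near $\overline U$, and that $J(f/|f|)=\pi\cur S$. Also $\arg f_\tau\to\arg f$ almost everywhere. Therefore $R_{f_\tau}\to R(f/|f|,\arg f)$ flatly.

The map $w'=w\,(f/|f|)^{-m}$ satisfies $\frac1\pi Jw'=T-m\cur S$. Let $R'_k$ be given by Lemma \ref{grid} for $w'$ and $\varphi_w-m\arg f$, and let $\tau_k\to0$. By \eqref{local}, the currents $mR_{f_{\tau_k}}+R'_k-R_{\mathsf s}$ converge flatly to $R$ in $U$. This proves \eqref{piece}.

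\smallskip
\emph{Step 3: conclusion.} Let $\eta>0$. By Theorem \ref{rectthm}, there are finitely many disjoint compact sets $K_i\subset S_i$ such that $T=m_i\cur{S_i}$ on $K_i$ and $|T|(M\setminus\bigcup K_i)<\eta$. We take them so small that Step 2 applies near each of them. Choose disjoint open sets $U_i\supset K_i$ with
$$
\sum_i|m_i|\,\sigma_{S_i}(U_i\setminus K_i)<\eta ,
$$
and $h_i\in C_c^\infty(U_i;[0,1])$ equal to $1$ on $K_i$. We apply Lemma \ref{glue} once for each $i$, with $W=U=M$. Together with \eqref{rough} and \eqref{piece}, this gives
$$
\mc A(M,1)\le\mc A\Big(M,1-\sum_ih_i\Big)+\sum_i\mc A(U_i,h_i)\le\Area(T)+(3C+1)\eta .
$$

By a diagonal argument, there are classical currents $R_k\to R$ flatly in $M$ such that the cycles $Z_k=Z+dR_k\in\mc Z(L)$ satisfy $\limsup\Area([Z_k])\le\Area(T)$. By \eqref{TZR}, $[Z_k]-T=d_ce_k$, where $e_k\to0$ in mass. Hence $[Z_k]\to T$, and the areas converge by lower semicontinuity.
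\end{proof}

\section{Proof of the main theorem: the limsup inequality}\label{sec6}

We reduce the problem to the Riemannian upper bound, which we now recall.

\begin{theorem}[\cite{ABO2,CDO}]\label{riem}
Let $G$ be a Riemannian metric on the closed oriented manifold $M$, and let $Z\in\mc Z(L)$. There are sections $u_\eps\in W^{1,2}$ whose Jacobians $\frac12d(\langle iu_\eps,Du_\eps\rangle+A)$ converge to $\pi Z$ in the dual of $C^1$, and such that
$$
\limsup_{\eps\to0}\frac1{|\log\eps|}\int_M\Big(\frac12|Du_\eps|_G^2+\frac{(1-|u_\eps|^2)^2}{4\eps^2}\Big)d\mathrm{vol}_G\le\pi\,\mathbf M_G(Z).
$$
\end{theorem}

Let $F''(T)$ be the infimum of $\limsup F_\eps(u_\eps)$ over all families with $\frac1\pi Ju_\eps\to T$. Since the convergence comes from a norm, $F''$ is lower semicontinuous and the infimum is attained.

\smallskip
\emph{Step 1: classical cycles.} Let $G_\eta$ be the metric that extends $g$ and makes the Reeb field orthogonal to $H$, with length $1/\eta$. Then $d\mathrm{vol}_{G_\eta}=\eta^{-1}dv$ and $|D_Hu|\le|Du|_{G_\eta}$. So $F_\eps$ is at most $\eta$ times the normalized energy in Theorem \ref{riem}.

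Write $Z\in\mc Z(L)$ as $\nu\,\mu$, where $\mu$ is a finite measure, $\nu$ is a bounded field of simple $2$-covectors, and forms are identified with measures by means of $dv$. By dominated convergence and Lemma \ref{norm},
$$
\eta\,\mathbf M_{G_\eta}(Z)=\int|\nu|_{G_\eta}\,d\mu\ \longrightarrow\ \int\big|\nu|_H\big|\,d\mu=\Area([Z])\qquad\text{as }\eta\to0 .
$$
Therefore
\begin{equation}\label{classical}
F''([Z])\le\pi\Area([Z])\qquad\text{for all }Z\in\mc Z(L).
\end{equation}

\smallskip
\emph{Step 2: general cycles.} If $T\in\mc C(L)$, then Proposition \ref{sharp}, \eqref{classical} and lower semicontinuity give $F''(T)\le\pi\Area(T)$. Together with part ii), this proves Theorem \ref{main}, iii). \qed

\begin{proof}[Proof of Theorem \ref{approx}]
One implication and the last assertion are Proposition \ref{sharp}. Conversely, let $[Z_k]\to T$ with bounded area. Then $F''(T)<\infty$ by \eqref{classical}, and $T\in\mc C(L)$ by Theorem \ref{main}, i).
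\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Minimizers of $F_\eps$ exist by the direct method. By Theorem \ref{approx}, $\mc C(L)$ contains $[Z]$ for all $Z\in\mc Z(L)$, and the infimum of the area over these cycles equals its infimum over $\mc C(L)$. The rest is the usual consequence of Theorem \ref{main}.
\end{proof}

\section{Appendix: Densities and rectifiability}

Here we prove Theorem \ref{rectthm}. Write $T=\xi\mu$, with $\mu=|T|$. For $p\in\Omega$ and small $r$, put
$$
u_{p,r}(q)=u(p\,\delta_rq),\qquad T_{p,r}=\tfrac1\pi Ju_{p,r},\qquad\mu_{p,r}(B)=r^{-2n}\mu(p\,\delta_rB).
$$
Then $|T_{p,r}|=\mu_{p,r}$. We consider only Lebesgue points $p$ of $\xi$ with respect to $\mu$.

\subsection{Density bounds}

\begin{lemma}\label{dens}
For $\mu$-a.e.\ $p$,
$$
0<\liminf_{r\to0}\frac{\mu(B(p,r))}{r^{2n}}\le\limsup_{r\to0}\frac{\mu(B(p,r))}{r^{2n}}<\infty .
$$
\end{lemma}

\begin{proof}
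The set where the upper density is infinite is $\mc S^{2n}$-null. Its projection along any isotropic plane $V$ is then Lebesgue null, so it is $|T(V)|$-null by Lemma \ref{slices}. Hence it is $\mu$-null.

By the differentiation theorem, $\liminf r^{-Q}\mu(B(p,r))>0$ for $\mu$-a.e.\ $p$. Suppose that the lower density vanishes at such a point. Start from a radius $r$ where the density ratio is small, and take the first $\rho$ among $r/4,r/16,\dots$ such that
$$
\mu(B(p,4\rho))\le4^{Q+1}\mu(B(p,\rho)).
$$
Such a $\rho$ exists, for otherwise $\mu(B(p,\rho))=O(\rho^{Q+1})$. The density ratio decreases at all the previous steps. In this way we find radii $r_i\to0$ with this doubling property, such that the numbers $a_i=r_i^{-2n}\mu(B(p,r_i))$ are summable.

Along a subsequence, $a_i^{-1}T_{p,r_i}\to\xi(p)\nu$ in $B(0,2)$, where $\nu$ is a nonzero measure. By Lemma \ref{gauge}, we may also assume that $a_i^{-1}T_{p,r_i}=d_cj_i$, with $j_i\to j$ in $L^1(B(0,2))$. Fix $V$ with $\xi(p)(V)\ne0$. Along a further subsequence, $j_i\to j$ in $L^1$ on almost every coset $zV$.

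The slices of $T_{p,r_i}$ have integer multiplicities. Hence the set of $z$ for which the slice is nonzero in $B(0,2)$ has measure at most $Ca_i$. By the Borel--Cantelli lemma, for a.e.\ $z$ we have $\curl(j_i|_{zV})=0$ for all large $i$. So $\curl(j|_{zV})=0$ for a.e.\ $z$, which means $\xi(p)(V)\,\nu=0$. This is a contradiction.
\end{proof}

\subsection{Tangent measures}
By a \emph{vertical plane} we mean a homogeneous subgroup $P$ of codimension two which contains the $t$-axis. For a coset $qP$, the measure $\sigma_{qP}$ is the Euclidean area. The next lemma is related to the constancy theorem of \cite{Vit}, but makes no assumption on the support.

\begin{lemma}\label{class}
For every nonzero $\xi\in E^2$ there is a family $\mc P$ of at most two vertical planes with the following property. Let $\nu\ge0$ be a measure on $\he$ with $\nu(B(0,r))\le C_0r^{2n}$ for all $r$, and suppose that $\xi\nu$ is locally of the form $d_cj$. Then
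\begin{equation}\label{planes}
\nu=\sum_{P\in\mc P}\int_{\he/P}\sigma_{qP}\,d\lambda_P(qP),
\end{equation}
where the $\lambda_P$ are nonnegative measures of total mass at most $C(n)C_0$.
\end{lemma}

\begin{proof}
The bound on the masses follows from \eqref{planes} and the growth of $\nu$. We represent $\xi$ by a horizontal $2$-covector and use \eqref{closed} with $\alpha=\xi\nu$.

\smallskip
\emph{The case $n\ge3$.} The distribution $d_H\nu$ takes its values in the space $K$ of the covectors $\eta$ such that $\eta\wedge\xi=\omega\wedge\eta'$ for some $\eta'$. The map $\eta\mapsto\eta'$ is linear. On $\ker\eta$ the form $\omega$ has rank at least $4$ and $\omega\wedge\eta'=0$, so $\eta'$ vanishes there. Thus every $\eta\in K$ is an eigenvector, and $\eta'=c\eta$ with $c$ independent of $\eta$. Therefore $\eta\wedge(\xi-c\omega)=0$ for all $\eta\in K$. As $\xi-c\omega\ne0$, this forces $\dim K\le2$.

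It follows that $\nu$ is invariant along a space of horizontal fields of dimension $2n-2>n$. This space is not isotropic, so $\partial_t\nu=0$ as well. Hence \eqref{planes} holds with a single plane.

\smallskip
\emph{The case $n=2$.} Choose the representative with $\xi\wedge\omega=0$. On such forms $Sp(4,\R)$ acts as $SO_0(3,2)$, preserving $\xi\wedge\xi$. After a linear symplectic change of coordinates, $\xi$ is therefore a multiple of one of the forms
\begin{gather*}
\xi_0=dx_1\wedge dx_2,\qquad \xi_+=dx_1\wedge dy_1-dx_2\wedge dy_2,\\
\xi_-=dx_1\wedge dx_2-dy_1\wedge dy_2 .
\end{gather*}
Define a linear map $\mathsf A$ on covectors by $\eta\wedge\xi=\omega\wedge\mathsf A\eta$. Then \eqref{closed} reads
\begin{equation}\label{n2}
(\partial_t\nu)\,\xi=d_H(\mathsf A\,d_H\nu).
\end{equation}

For $\xi_0$ we have $\mathsf A\,d_H\nu=Y_2\nu\,dx_1-Y_1\nu\,dx_2$, and \eqref{n2} gives $Y_1^2\nu=Y_2^2\nu=0$. The mollifications of $\nu$ are nonnegative and affine along the corresponding lines, hence constant along them. So $Y_1\nu=Y_2\nu=0$, and \eqref{n2} gives $\partial_t\nu=0$. Again \eqref{planes} holds with a single plane.

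For $\xi_\pm$ we have $\mathsf A^2=\pm1$ and $\xi\wedge\xi=\mp\omega^2$. Wedging \eqref{n2} with $\xi$ and using \eqref{dH2}, we find
$$
\mp(\partial_t\nu)\,\omega^2=d_H(\omega\wedge\mathsf A^2d_H\nu)=\pm(\partial_t\nu)\,\omega^2 .
$$
So $\nu$ does not depend on $t$, and $d(\mathsf A\,d\nu)=0$ in $\R^4$.

For $\xi_-$, this says that $\nu$ is pluriharmonic for the complex structure $\mathsf A$. Being nonnegative, $\nu$ is constant, and it vanishes by the growth assumption.

For $\xi_+$, it says that all mixed derivatives between $(x_1,y_1)$ and $(x_2,y_2)$ vanish. Thus $\nu=f_1(x_1,y_1)+f_2(x_2,y_2)$ for two distributions $f_1,f_2$. Let $c_i$ be the infimum of $f_i$ over the smooth compactly supported probability densities. Since $\nu\ge0$, both are finite and $c_1+c_2\ge0$. Moving a constant from one term to the other, we may assume $f_1,f_2\ge0$. This is \eqref{planes} with two planes.
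\end{proof}

\begin{lemma}\label{unique}
For $\mu$-a.e.\ $p$, the measures $\mu_{p,r}$ converge as $r\to0$ to a nonzero measure $\nu_p=\sum_{P\in\mc P}a_P\sigma_P$, where $\mc P$ is the family associated with $\xi(p)$.
\end{lemma}

\begin{proof}
Let $p$ be as in Lemma \ref{dens}, and write $\xi=\xi(p)$. The family $\mu_{p,r}$ is precompact. Let $\nu=\lim\mu_{p,r_i}$, with $r_i\to0$. Then $\nu\neq0$ and $T_{p,r_i}\to\xi\nu$.

\smallskip
\emph{Step 1: $\nu$ is a finite sum of planes.} On any ball, Lemma \ref{gauge} gives $\varphi_i$ such that, along a subsequence, $j(u_{p,r_i}e^{-i\varphi_i})$ converges in $L^1$. By Rellich's theorem, the maps $u_{p,r_i}e^{-i\varphi_i}$ then subconverge in $W^{1,1}_H$. So $\pi\xi\nu$ is locally the Jacobian of a map in $W^{1,1}_H$ with values in $\Sone$. Hence Lemmas \ref{slices} and \ref{class} apply to $\xi\nu$.

Fix $V$ transversal to the planes of $\mc P$, with $\xi(V)\ne0$. By \eqref{area}, the slice of $\xi\nu$ on $zV$ is the sum over $P$ of affine images of $\lambda_P$, multiplied by $\xi(V)/|\nu_P(V)|$. These factors have the same sign, and the slice is a sum of Dirac masses. So each $\lambda_P$ is atomic. Almost every coset $zV$ avoids the pairwise intersections of the countably many planes involved. Therefore the atoms of $\lambda_P$ have masses in $\kappa_P\mathbb N$, where $\kappa_P=|\nu_P(V)|/|\xi(V)|$. Their number is bounded independently of $\nu$.

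\smallskip
\emph{Step 2: a monotone quantity.} Let $\Phi(x,y,t)=(1-|(x,y)|)_+\Phi_0(t)$, with $\Phi_0\ge0$ continuous and compactly supported, and set
$$
\Theta(\nu,r)=r^{-2n}\int\Phi\circ\delta_{1/r}\,d\nu .
$$
We normalize $\Phi_0$ so that $\Theta(\sigma_P,r)=1$. If $qP$ does not contain the origin, then $\Theta(\sigma_{qP},r)$ is nondecreasing in $r$, vanishes for small $r$, and tends to $1$ at infinity.

Thus, for every limit $\nu$, the function $\Theta(\nu,\cdot)$ is nondecreasing, and it is constant only if all the planes of $\nu$ pass through the origin. Moreover $\Theta(\nu,0^+)$ belongs to the discrete set $\Delta=\sum_P\kappa_P\Z_{\ge0}$.

We claim that the continuous function $f(r)=\Theta(\mu_{p,r},1)$ has a limit as $r\to0$. If not, there are $\gamma<\gamma'$, with $\gamma\notin\Delta$, and radii $r_i'<r_i\to0$ such that
$$
f(r_i)=\gamma,\qquad f(r_i')=\gamma',\qquad f\ge\gamma\ \text{ on }[r_i',r_i].
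$$
We may assume that $\mu_{p,r_i}\to\nu$ and $r'_i/r_i\to s\in[0,1]$. If $s>0$, then $\Theta(\nu,s)=\gamma'>\gamma=\Theta(\nu,1)$, against monotonicity. If $s=0$, then $\Theta(\nu,r)=\gamma$ for all $r\le1$, so $\gamma\in\Delta$. This proves the claim.

By the claim, $\Theta(\nu,\cdot)$ is constant for every limit $\nu$. So every limit has the form $\sum a_P\sigma_P$, and by Step 1 there are finitely many of them. The set of limits is connected, because $r\mapsto\mu_{p,r}$ is continuous. Hence it is a single point.
\end{proof}

\subsection{Proof of Theorem \ref{rectthm}}
The passage from unique tangents to rectifiability follows \cite{Mat,MSSC}. By the theorems of Egorov and Lusin, $\mu$-almost all of $\Omega$ is covered by countably many compact sets $K$ on which $\mu_{p,r}\to\nu_p$ uniformly and $p\mapsto\nu_p$ is continuous. Such a set has the following property:
\begin{itemize}
\item[$(*)$] if $p_i,p_i'\in K$ tend to $p$, $r_i\to0$ and $\delta_{1/r_i}(p_i^{-1}p_i')\to q$, then $\nu_p$ is invariant under left translation by $q$.
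\end{itemize}
Indeed, $\mu_{p_i,r_i}$ and $\mu_{p_i',r_i}$ are translates of each other, and both converge to $\nu_p$.

If $p$ is a $\mu$-density point of $K$, every $q$ in the support of $\nu_p$ arises as in $(*)$, with $p_i=p$. Hence only one plane $P(p)$ occurs in $\nu_p$. Shrinking $K$, we may assume that this holds for all $p\in K$. Then $P(p)$ is continuous on $K$. By $(*)$ and compactness, the distance of $p^{-1}p'$ from $P(p)$ is $o(d(p,p'))$, uniformly for $p,p'\in K$.

After splitting $K$ into small pieces, we choose two continuous horizontal covectors that define $P(p)$. The Whitney extension theorem \cite[Theorem 6.8]{FSSC1} gives a map $f=(f_1,f_2)$ of class $C^1_H$ which vanishes on $K$ and has these covectors as horizontal differential on $K$. Thus $K$ lies in a $C^1_H$ submanifold $S$.

It remains to identify the multiplicity. Splitting $K$ again, we may assume that \eqref{area} holds near $K$ for all $V$ in a connected open set $\mc V$ of isotropic planes. Each coset $zV$ meets $K$ at most once. Comparing Lemma \ref{slices} with \eqref{area}, we get
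$$
T(V)\res K=m_V\,\nu_S(V)\,\sigma_S\res K\qquad\text{for }V\in\mc V,
$$
where $m_V$ is an integer valued function. The evaluations at $V\in\mc V$ span the dual of $E^2$, so $T\res K=\Xi\,\sigma_S\res K$ for some $E^2$-valued function $\Xi$.

At $\sigma_S$-almost every point of $K$, the continuous function $V\mapsto\Xi(V)/\nu_S(V)$ takes integer values on a countable dense subset of $\mc V$. It is therefore a constant $m\in\Z$, and $\Xi=m[\nu_S]$. Decomposing $K$ according to the value of $m$, and exhausting by disjoint compact sets, we obtain the representation of Definition \ref{rect}. \qed

\end{document}
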